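# The complete set of Noetherian symmetries of the Lagrange–Souriau form for electromagnetic and Yang–Mills fields in a curved space-time

Claude

*Autonomous unpublished manuscript*

**Abstract**

All diffeomorphisms of the evolution space that preserve the Lagrange–Souriau form are found for Maxwell and Yang–Mills fields on an arbitrary space-time of dimension at least two. No compatibility with the jet structure is assumed. The result rests on a rigidity theorem for general first-order Lagrangians, whose limits are shown by explicit examples.

In the formalism of Grigore and Popp [1,2] a classical field is described by a closed form $\sigma$ on an evolution space, and a *Noetherian symmetry* is any diffeomorphism preserving $\sigma$. Such a map may mix coordinates, fields and derivatives arbitrarily. Tertychniy [3] calculated $\sigma$ for the source-free electromagnetic field in a curved space-time. He wrote the nonlinear equation for the symmetries that fix the space-time coordinates, noted that gauge transformations satisfy it, and judged a description of all symmetries unrealistic.

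We give that description here, for all coordinate transformations and all gauge algebras (statements C and D). The main step is to recover the jet structure from $\sigma$ alone. This is done for general Lagrangians (statements A and B) and also for nonlinear electrodynamics (statement E).

The closest earlier results are the following. The severe restrictions on Hamiltonian vector fields of the De Donder–Weyl phase space go back to [4,5]. Transferring them to the evolution space requires an invertible Hessian, which gauge fields do not have. The geometry of $\sigma$ for one field component is developed in [6]. Our first step uses Martin's idea [7] of recognizing a fibration as a uniquely determined isotropic subspace. The recent multisymplectic studies [8,9] exhibit symmetries of gauge fields but do not address completeness. The flat-space classifications [10,11] concern infinitesimal generalized symmetries, which respect the jet structure by definition. The transformations in our final list are classical (see [12] for the Maxwell field). What is new is that $\sigma$ has no others.

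All data are smooth. Let $Y\to M$ be a fibred manifold with coordinates $x^\mu$ ($\mu=1,\dots,n$) and $\psi^i$ ($i=1,\dots,m$). The evolution space $E$ is an open subset of its first jet bundle, with further coordinates $\chi^i_\mu$. Put

$$\delta\psi^i=d\psi^i-\chi^i_\mu dx^\mu,\qquad D_\mu=\frac{\partial}{\partial x^\mu}+\chi^i_\mu\frac{\partial}{\partial\psi^i},$$

$$\eta=dx^1\wedge\dots\wedge dx^n,\qquad \eta_{\mu_1\dots\mu_k}=D_{\mu_k}\rfloor\cdots D_{\mu_1}\rfloor\,\eta .$$

Then $dx^\nu\wedge\eta_\mu=\delta^\nu_\mu\eta$ and $dx^\rho\wedge\eta_{\mu\nu}=\delta^\rho_\nu\eta_\mu-\delta^\rho_\mu\eta_\nu$. For a Lagrangian $L\eta$ one has $\sigma=d\theta$, where $\theta$ is the form of Krupka and Betounes [13,14]:

$$\theta=\sum_{k=0}^n\frac{1}{(k!)^2}\,L^{\mu_1\dots\mu_k}_{i_1\dots i_k}\,\delta\psi^{i_1}\wedge\dots\wedge\delta\psi^{i_k}\wedge\eta_{\mu_1\dots\mu_k},\qquad L^{\mu_1\dots\mu_k}_{i_1\dots i_k}=\frac{\partial^kL}{\partial\chi^{i_1}_{\mu_1}\cdots\partial\chi^{i_k}_{\mu_k}} .\tag{1}$$

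Up to the factor $n!$, this is the generalized Cartan form of [3].

We identify a point $p\in E$ over $y\in Y$ with the $n$-plane in $T_yY$ spanned by the $D_\mu$. The planes transversal to the fibre of $Y\to M$ are dense in the Grassmannian. Each of them has the form $p+K$, with coordinates $\chi^i_\mu+K^i_\mu$. For an $n$-form $\beta$ on $T_yY$, let $\beta(q)$ be its value on the frame $D_1,\dots,D_n$ of such a plane $q$.

The form $\theta$ is *semibasic*, that is, it contains no $d\chi$. So $\theta_p$ is a form on $T_yY$, and

$$\theta_p(p+K)=\sum_k\frac1{(k!)^2}L^{\mu_1\dots\mu_k}_{i_1\dots i_k}(p)\,\det\big(K^{i_r}_{\mu_s}\big)_{r,s=1}^k .\tag{2}$$

We shall compare two systems, marking the second by primes. A diffeomorphism $\Phi$ between open subsets of $E$ and $E'$ is *Noetherian* if $\Phi^*\sigma'=\sigma$. It is a *point transformation* if locally $\Phi(p)=f_*p$ for a local diffeomorphism $f:Y\to Y'$. In that case define $\tilde L$ by $\Phi^*(L'\eta')\equiv\tilde L\eta$ modulo $\delta\psi$. A point transformation is Noetherian exactly when, locally,

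$$\tilde L(p)-L(p)=\beta(p)\quad\text{for a closed $n$-form $\beta$ on $Y$.}\tag{3}$$

This is the classical invariance up to a divergence. The criterion is known [2], and a proof is given in the Appendix.

Now let $V\subset T_pE$ be the span of the $\partial/\partial\chi^i_\mu$. For $v\in V$ the form $w(v)=v\rfloor\sigma$ is the derivative of $\theta_p$ along $v$, so it too is a form on $T_yY$. Differentiating (1), we find that the terms without $\delta\psi$ cancel and

$$w(v)=h^{\mu\nu}_{ij}v^j_\nu\;\delta\psi^i\wedge\eta_\mu+\cdots,\qquad h^{\mu\nu}_{ij}=\tfrac12\big(L^{\mu\nu}_{ij}+L^{\nu\mu}_{ij}\big).\tag{4}$$

Each omitted term contains at least two factors $\delta\psi$ and a $\chi$-derivative of $L$ of order at least three. The array $-h$ is the coefficient of the second derivatives in the Euler–Lagrange expressions.

We call $L$ *regular* if $h$ is invertible as an $nm\times nm$ matrix, and *quadratic* if it is a polynomial of degree at most two in $\chi$. In statements A and B we assume

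$$n\ge2,\qquad (n,m)\ne(2,1).\tag{5}$$

Let $L$ be regular. Call a subspace of $T_pE$ *isotropic* if $X_1\rfloor X_2\rfloor\sigma=0$ for any two of its vectors. Clearly $V$ is isotropic. We claim that it is the only isotropic subspace of dimension $nm$.

Let $\hat V$ be any such subspace and $U$ its projection to $T_yY$. Put $r=\dim(U\cap p)$ and $s=\dim U-r$. Then $V_0=V\cap\hat V$ has dimension $nm-r-s$, and isotropy gives

$$u\rfloor w(v)=0\quad(u\in U,\ v\in V_0),\qquad u_1\rfloor u_2\rfloor w(v)=0\quad(u_1,u_2\in U,\ v\in V).\tag{6}$$

Write $u=u^\mu D_\mu+u^i\partial/\partial\psi^i$. By regularity, $z^\mu_i=h^{\mu\nu}_{ij}v^j_\nu$ are coordinates on $V$. The terms of lowest degree in $\delta\psi$ in the first equation of (6) show that on $V_0$

$$u^iz^\mu_i=0\quad(u\in U),\qquad z^{[\mu}_iu^{\nu]}=0\quad(u\in U\cap p).\tag{7}$$

There are three cases.

* If $r=0$, then (7) gives $nm-s\le n(m-s)$. Hence $s=0$ and $\hat V=V$.
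* If $r=1$, let $u$ span $U\cap p$. Then $z^\mu_i=u^\mu c_i$, and $c$ obeys $s$ independent conditions. Thus $nm-1-s\le m-s$, or $(n-1)m\le1$, contrary to (5).
* If $r\ge2$, then (7) gives $V_0=0$. Suppose $s>0$, and take $0\ne u_1\in U\cap p$ and $u_2\in U\setminus p$. The part of $u_1\rfloor u_2\rfloor w(v)$ without $\delta\psi$ is $u_2^iz_i^\mu u_1^\nu\eta_{\mu\nu}$. It is nonzero for suitable $z$, contrary to (6). So $s=0$ and $nm=r\le n$, whence $m=1$ and $n\ge3$. But then, for independent $u_1,u_2\in U$, the form $u_1\rfloor u_2\rfloor w(v)=z^\mu u_2^\nu u_1^\rho\,\delta\psi\wedge\eta_{\mu\nu\rho}$ is again nonzero for suitable $z$.

This proves the claim. Consequently every Noetherian map satisfies $\Phi_*V=V'$, whatever $L'$ is, and locally covers a local diffeomorphism $f:Y\to Y'$. Define the $n$-plane

$$\kappa(p)=f_*^{-1}\Phi(p)\subset T_yY .$$

The map $\kappa$ is a local diffeomorphism into the Grassmann bundle of $Y$. It is the identity exactly when $\Phi$ is a point transformation.

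By (4), every form $w'(v')$ vanishes on the plane $\Phi(p)$. Also $f^*w'(\Phi_*v)=w(v)$. Therefore $q=\kappa(p)$ solves

$$w(v)\big|_q=0\quad\text{for all }v\in V.\tag{8}$$

These are $nm$ equations, linear in the Plücker coordinates, on a Grassmannian of dimension $nm$. Near $p$ they read $hK+O(|K|^2)=0$, where $q=p+K$. Thus $q=p$ is a *simple* solution: its Jacobian is invertible. If $L'$ is regular, the same fact for $L'$ shows that $\kappa(p)$ is simple too.

Three consequences follow. First, by the implicit function theorem the set where $\kappa(p)=p$ is open, and it is evidently closed. Second, along a Noetherian flow $\kappa_t(p)$ is a continuous path of solutions starting at the isolated solution $p$, so it stays there. Third, by Bézout's theorem the number of simple solutions of (8) is at most the degree of the Grassmannian. If two symmetries $\Phi,\Psi$ have the same value $\kappa(p)$, then the map $\kappa$ of $\Psi\circ\Phi^{-1}$ fixes $\Phi(p)$. On a connected $E$ this makes $\Psi\circ\Phi^{-1}$ a point transformation. We have proved:

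**A.** *Let $L$ be regular.*

*(i) Every Noetherian map locally covers a map $Y\to Y'$. On a connected domain it is a point transformation as soon as $\kappa(p)=p$ at one point.*

*(ii) Every vector field preserving $\sigma$ generates point transformations.*

*(iii) If $E$ is connected, the point transformations have index at most*

$$d_{n,m}=(nm)!\prod_{j=0}^{n-1}\frac{j!}{(m+j)!}$$

*in the group of all Noetherian symmetries of $E$.*

If $L$ is also quadratic, the omitted terms in (4) are absent. For $q=p+K$, equation (8) is then exactly $hK=0$. Thus $\kappa(p)=p$ whenever $\kappa(p)$ is transversal to the fibre. Since $\kappa$ is a local diffeomorphism, this happens on a dense set, and so $\kappa$ is the identity. By continuity, regularity on a dense set is enough.

Conversely, let $L$ be quadratic with $h$ singular on an open set. Where its rank is locally constant, there is a nonzero compactly supported field $v\in V$ with $v\rfloor\sigma=0$. Its flow is Noetherian and covers the identity of $Y$, so it does not consist of point transformations.

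Finally, let both Lagrangians be quadratic and regular, with $m\ge2$. The space $w(V)$ is spanned by the forms $\delta\psi^i\wedge\eta_\mu$, and $f_*$ identifies the pair $(p,w(V))$ with $(\Phi(p),w'(V'))$. For $u\notin p$, the equation $u\rfloor w(v)=0$ means $u^iz_i^\mu=0$ and $z_i^{[\mu}u^{\nu]}=0$. Its solution space has dimension $n(m-1)$ if all $u^\mu$ vanish, and $m-1$ otherwise. Hence $f_*$ preserves the vectors tangent to the fibres. Thus:

**B.** *For a quadratic Lagrangian, all local Noetherian maps are point transformations if and only if $L$ is regular on a dense set. If $L$ and $L'$ are both quadratic and regular and $m\ge2$, then $f$ locally covers a local diffeomorphism $\varphi:M\to M'$.*

We turn to gauge fields. Let $(M,g)$ be oriented, of dimension $n\ge2$ and any signature. Let $\mathfrak g\neq0$ be a finite-dimensional real Lie algebra with a nondegenerate invariant symmetric form $\langle\,,\rangle$. Electromagnetism is the case $\mathfrak g=\mathbb R$. In a local gauge, with $\mathfrak g$-valued coordinates $\psi_\alpha$ and $\chi_{\alpha\mu}$,

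$$A=\psi_\alpha dx^\alpha,\qquad F_{\mu\alpha}=\chi_{\alpha\mu}-\chi_{\mu\alpha}+[\psi_\mu,\psi_\alpha],\qquad L\eta=\tfrac12\langle F\wedge *F\rangle .$$

Up to the factor $\sqrt{|g|}$ and the raising of indices, $h$ acts by

$$v_{\alpha\mu}\mapsto v_{\alpha\mu}-\tfrac12v_{\mu\alpha}-\tfrac12g_{\alpha\mu}g^{\beta\nu}v_{\beta\nu}.\tag{9}$$

Its eigenvalues on antisymmetric, symmetric trace-free and pure trace tensors are $\frac32$, $\frac12$ and $\frac{1-n}2$. So $L$ is regular, although its ordinary Hessian is singular.

Let $\Phi$ be a Noetherian map between two such systems. By B it is a point transformation covering a map $\varphi$, which we use to identify $M'$ locally with $M$. Let $\tilde*$ be the Hodge operator of the pulled-back metric and orientation. Then $A'$ is a function of $x$ and $A$, with invertible derivative $J=\partial A'/\partial A$.

By (3), the Euler–Lagrange expressions of $\tilde L-L$ vanish identically. Their second-order terms give

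$$\langle(\xi\wedge JB)\wedge\tilde*(\xi\wedge JB)\rangle'=\langle(\xi\wedge B)\wedge*(\xi\wedge B)\rangle\tag{10}$$

for all covectors $\xi$ and all $\mathfrak g$-valued covectors $B$.

For non-null $\xi$, the right side is a quadratic form in $B$ with radical $\xi\otimes\mathfrak g$. Comparing radicals gives $\xi\wedge J(\xi\otimes X)=0$ for generic $\xi$, hence for all $\xi$. A linear operator having every nonzero vector as an eigenvector is scalar. Therefore $\partial\psi'_\alpha/\partial\psi_\beta=\delta_\alpha^\beta R$, with $R:\mathfrak g\to\mathfrak g'$ invertible. Choosing $\alpha\ne\beta$ gives $\partial R/\partial\psi_\beta=\partial^2\psi'_\alpha/\partial\psi_\alpha\partial\psi_\beta=0$ (no sum). So locally

$$A'=R(x)A+C(x).$$

Now put $B=\zeta\otimes X$ in (10). We obtain a nowhere vanishing function $\rho$ such that $\rho\langle RX,RX\rangle'=\langle X,X\rangle$, and $\tau\wedge\tilde*\tau=\rho\,\tau\wedge*\tau$ for decomposable 2-forms $\tau$. Both sides of the last equation come from tensors with the symmetries of a curvature tensor, and such tensors are determined by these values. Hence $\tilde*=\rho*$ on 2-forms.

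Let $F_C=dC+\frac12[C\wedge C]'$, and define

$$G=R^{-1}F_C,\qquad \omega=R^{-1}(dR+\mathrm{ad}_C R),\qquad \Delta(X_1,X_2)=R^{-1}[RX_1,RX_2]'-[X_1,X_2].$$

Substitution gives $R^{-1}F'=F+Z$, where

$$Z_{\mu\alpha}=G_{\mu\alpha}+\omega_\mu\psi_\alpha-\omega_\alpha\psi_\mu+\Delta(\psi_\mu,\psi_\alpha).$$

It follows that

$$(\tilde L-L)\eta=\langle F\wedge*Z\rangle+\tfrac12\langle Z\wedge*Z\rangle .\tag{11}$$

This expression is affine in $\chi$, with linear part $\sqrt{|g|}\,\langle\chi_{\alpha\mu},Z^{\mu\alpha}\rangle\,\eta$. For a Lagrangian $P^\mu_i\chi^i_\mu+Q$, the coefficient of $\chi^j_\mu$ in the Euler–Lagrange expression is $\partial_iP_j^\mu-\partial_jP_i^\mu$. Put $\Lambda_\mu=\omega_\mu+\Delta(\psi_\mu,\cdot)$. Then, for each $\mu$, the bilinear form

$$\langle\hat B^\gamma,\ \Lambda_\mu B_\gamma-\Lambda_\gamma B_\mu\rangle$$

must be symmetric in $B$ and $\hat B$.

Use an orthonormal frame and fix $\alpha\ne\mu$. Let the only nonzero components be $B_\mu=X$ and $\hat B_\alpha=\hat X$. The form equals $\pm\langle\hat X,\Lambda_\alpha X\rangle$, and it vanishes when $B$ and $\hat B$ are interchanged. So $\Lambda_\alpha=0$. Since $\psi$ ranges over an open set, $\omega=0$ and $\Delta=0$.

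Thus $R$ is a Lie algebra isomorphism and $dR=-\mathrm{ad}_CR$. Invariance of $\langle\,,\rangle'$ shows that $\langle RX,RX\rangle'$ is constant, so $\rho$ is constant. Applying $d$ to the equation for $R$ gives $\mathrm{ad}_{F_C}=0$, so $F_C$ and $G$ take central values. Now $Z=G$, and (11) says that $\tilde L-L=\beta(p)$ for the form

$$\beta=\langle dA\wedge*G\rangle+\tfrac12\langle G\wedge*G\rangle$$

on $Y$. Its Euler–Lagrange expression vanishes exactly when $d{*G}=R^{-1}d{*F_C}$ is zero. In that case $\beta$ is closed, so by (3) the conditions found are also sufficient. We have proved:

**C.** *A diffeomorphism between open subsets of the evolution spaces of two Yang–Mills systems satisfies $\Phi^*\sigma'=\sigma$ if and only if it is locally the jet prolongation of*

$$x'=\varphi(x),\qquad \varphi^*A'=R(x)A+C(x),$$

*where each $R(x)$ is a Lie algebra isomorphism and, for a constant $\rho\neq0$,*

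$$\tilde*=\rho*\ \text{ on 2-forms},\qquad \rho\langle R\,\cdot,R\,\cdot\rangle'=\langle\cdot,\cdot\rangle,\qquad dR+\mathrm{ad}_CR=0,\qquad d{*F_C}=0 .$$

These conditions can be made explicit. For complex $\xi\ne0$, the quadratic form $\zeta\mapsto|\xi\wedge\zeta|_g^2$ has rank $1$ if $\xi$ is null and rank $n-1$ otherwise. For $n\ge3$ the first condition therefore forces the complex null cones to agree. It is equivalent to

$$\varphi^*g'=\lambda g,\qquad \rho=\pm|\lambda|^{(n-4)/2},$$

with the upper sign when $\varphi$ preserves orientation. So $\varphi$ is conformal for $n=4$ and a homothety for the other $n\ge3$. For $n=2$ the condition says that $\varphi$ multiplies the area form by a constant.

In particular, for $n\ge3$ the form $\sigma$ by itself determines the gauge algebra and the local conformal structure. If $\mathfrak g$ is semisimple, then $F_C=0$, and $(R,C)$ is a constant isomorphism followed by a gauge transformation.

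For the Maxwell field $R$ is a constant with $\rho R^2=1$. When $E$ is the whole jet bundle, the fibres of $E\to M$ are connected, so the local data $\varphi,R,C$ patch together. The same holds for $\Phi^{-1}$. This solves the problem posed in [3]:

**D.** *On any connected oriented four-dimensional Lorentzian space-time, the Noetherian symmetries of the source-free electromagnetic field are exactly the prolongations of*

$$x'=\varphi(x),\qquad \varphi^*A'=\pm A+C,\qquad d{*dC}=0,$$

*where $\varphi$ is an orientation-preserving conformal diffeomorphism. They form the group*

$$\{C:\ d{*dC}=0\}\rtimes\big(\mathrm{Conf}_+(M,g)\times\mathbb Z_2\big).$$

Next we consider nonlinear electrodynamics, for which A still allows discrete exceptions. Let $n\ge3$ and $\mathfrak g=\mathbb R$. Let $L=L(x,F)$ be invariant, at each $x$, under the connected orthogonal group of $g$. Suppose that $L$ and $L'$ are regular, and that the domain of a Noetherian map $\Phi$ contains a point $p_0$ with $F=0$.

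Use $p_0$ to split $T_yY=T_xM\oplus T_x^*M$. Two groups act linearly on this space and preserve $\eta$ and $L$: the orthogonal group, and the shears $p\mapsto p+S$ with $S_{\alpha\mu}$ symmetric. The map $p\mapsto\theta_p$ is equivariant under both (see the Appendix), and so is the system (8). Since $\kappa(p_0)$ is a simple solution, $\kappa$ commutes near $p_0$ with all group elements near the identity.

The plane $q_0=\kappa(p_0)$ is therefore invariant under the orthogonal Lie algebra. By Schur's lemma it is either $T_x^*M$ or $p_0+t_0g$ for some real $t_0$. The first plane is fixed by the shears, whereas $p_0$ is not. Local injectivity of $\kappa$ thus leaves only the second.

Near $q_0$ put $\hat\theta=(\kappa^{-1})^*\theta$. Its differential is the pull-back of $\sigma'$ by a point transformation. By the Appendix, $\hat\theta$ is the form (1) of the Lagrangian $\hat L(q)=\hat\theta_q(q)$. Over $y$ this Lagrangian is invariant under small shears.

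Consider the polynomial $P(t)=\theta_{p_0}(p_0+tg)$. In (2), interchange each field index with the accompanying derivative index. This multiplies the $k$-th derivative of $L$ by $(-1)^k$ and leaves the minors of $g$ unchanged. So $P(t)$ is even. The same argument for $\hat L$ shows that $P(t_0+t)=\hat\theta_{q_0}(q_0+tg)$ is even. Hence $P(t+2t_0)=P(t)$.

By (2), the coefficient of $t^2$ in $P$ is $-\frac12h(g,g)$. It is nonzero, because $hg$ is a nonzero invariant tensor and so a multiple of $g^{-1}$. A nonconstant polynomial has no nonzero period, so $t_0=0$. Statement A(i) now gives:

**E.** *Let $n\ge3$, and let $L(x,F)$ be orthogonally invariant and regular on a connected domain that meets $F=0$. Then every Noetherian map from this domain to a regular system is a point transformation.*

This applies to Born–Infeld theory, whose Hessian at $F=0$ is that of Maxwell theory.

It is natural to ask whether the discrete exceptions allowed by A ever occur. They do, for all $n,m\ge2$, and already for cubic Lagrangians. Put $a=\chi^1_1$, $b=\chi^1_2$, $c=\chi^2_1$, $e=\chi^2_2$, and mark the coordinates of a second plane $q$ by bars. For a Lagrangian depending only on these four variables, (2) says that $\theta_p(q)$ is the first-order Taylor polynomial of $L$ at $p$ plus

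$$\tfrac12(L_{ae}-L_{bc})\big[(\bar a-a)(\bar e-e)-(\bar b-b)(\bar c-c)\big].$$

For $L=a^2e-2abc+e(b+c)$ this gives

$$\theta_p(q)=2a(\bar a\bar e-\bar b\bar c)-2bc\,\bar a+(b+c-a^2)\,\bar e+e(\bar b+\bar c)+2abc-e(b+c).$$

So the involution $b\leftrightarrow c$, with all other coordinates fixed, preserves $\theta$. It still does so after we add $\frac12(\chi^i_\mu)^2$ to $L$ for each remaining entry. Then $h$ is the identity on those entries, and on $(a,e,b,c)$ it is

$$\begin{pmatrix}2e&0&-2c&-2b\\0&0&1&1\\-2c&1&0&0\\-2b&1&0&0\end{pmatrix},\qquad \det h=4(b-c)^2 .$$

On the regular set $b\ne c$ we thus have a Noetherian symmetry that is not a point transformation. It even carries the jet of the solution $\psi^1=x^2$, $\psi^i=0$ $(i>1)$ to a section that is not the jet of any field. The degree bound in B is therefore sharp.

The index bound $d_{2,2}=2$ is attained by two-dimensional electrodynamics with $L=u^5$, where $u=b-c$. By (9) this Lagrangian is regular on the connected set $u>0$. With $s=b+c$,

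$$\theta_p(q)=-\tfrac32u^5+\tfrac52u^3\bar u^2+10u^3\big[(\bar a-a)(\bar e-e)-\tfrac14(\bar s-s)^2\big].$$

Both $b\leftrightarrow c$ and the prolongation of $\psi\mapsto-\psi$ reverse the signs of $u$ and $\theta$. Their composition is a symmetry of the set $u>0$ that is not a point transformation.

The assumption (5) is also necessary. For $n=1$ the form $\sigma$ has a kernel, and every vector field in it preserves $\sigma$. For $(n,m)=(2,1)$ and $L=\chi_1\chi_2$ one has

$$\sigma=\delta\psi\wedge(d\chi_1\wedge dx^1-d\chi_2\wedge dx^2).$$

This form is preserved by the Legendre map $(x^1,\chi_1,\psi)\mapsto(\chi_1,-x^1,\psi-x^1\chi_1)$, which covers no map of $Y$.

Two comments on [3] are in order. First, the presence of the symmetric part of $\chi_{\alpha\mu}$ in $\sigma$ was listed there as a drawback. It is what makes (9) invertible, and so what makes the classification possible. If the term with two factors $\delta\psi$ is dropped from $\theta$, every vector field along $\chi_{(\alpha\mu)}$ becomes a symmetry. That terms of this kind regularize the electromagnetic field is known from Hamiltonian theory [15].

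Second, the identity for $dx^\rho\wedge\eta_{\mu\nu}$ is used in [3] with the wrong sign. The form in the symmetry equation there is consequently a multiple of $d(\theta-2\theta_2)$, where $\theta_2$ is the term $k=2$ of (1). Statement D holds for that form as well. Indeed, (4) remains valid with a matrix whose eigenvalues are $\frac52,-\frac12,\frac32$. The proof of B and the necessity of (3) are then unchanged, so every symmetry is in the list D. Conversely, each map in D preserves $\theta_2$, since $\Phi^*\theta-\theta=\beta$ has no term with two factors $\delta\psi$.

In conclusion, the Lagrange–Souriau form of a Maxwell or Yang–Mills field has exactly the classical point symmetries, on every background. We have treated only the strict condition $\Phi^*\sigma=\sigma$, and not the weaker on-shell condition also mentioned in [3]. Lagrangians that are neither regular nor quadratic are not covered.

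### Appendix

We rederive the invariant characterization of $\theta$ from [1,2]. For a semibasic $n$-form $\vartheta$ put

$$\mathsf K\vartheta=\delta\psi^i\wedge\Big(D_\mu\rfloor\frac{\partial}{\partial\chi^i_\mu}\rfloor\, d\vartheta\Big).$$

The $D_\mu$ are a basis of $p$, and the $\delta\psi^i$ are a basis of its annihilator. The $\partial/\partial\chi^i_\mu$ are the corresponding basis of $V=\mathrm{Hom}(p,T_yY/p)$. So $\mathsf K$ does not depend on these bases. It acts on each fibre of $E\to Y$ separately, and commutes with invertible linear maps of $T_yY$ and with point transformations.

Let $\vartheta_k$ be the part of $\vartheta$ with $k$ factors $\delta\psi$, and let $\partial^\mu_i$ differentiate only the coefficients in the coframe $dx,\delta\psi$. The full derivative of $\vartheta_p$ with respect to $\chi^i_\mu$ is

$$\partial_i^\mu\vartheta-dx^\mu\wedge\Big(\frac{\partial}{\partial\psi^i}\rfloor\vartheta\Big).$$

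Counting the factors $dx$ and $\delta\psi$ gives

$$\mathsf K\vartheta_k=\delta\psi^i\wedge(D_\mu\rfloor\partial^\mu_i\vartheta_k)-k^2\vartheta_k .$$

Thus $\mathsf K\vartheta=0$ is the recursion $k^2\vartheta_k=\delta\psi^i\wedge(D_\mu\rfloor\partial^\mu_i\vartheta_{k-1})$. Its unique solution with $\vartheta_0=L\eta$ is (1).

Now let $\Phi$ be a point transformation. If it is Noetherian, then $\beta=\Phi^*\theta'-\theta$ is closed and semibasic, hence locally a form on $Y$. Evaluation on $p$ gives (3). Conversely, if (3) holds, then $\Phi^*\theta'$ and $\theta+\beta$ are both annihilated by $\mathsf K$ and have the same part $\vartheta_0$. They therefore coincide, and $\Phi^*\sigma'=\sigma$.

### References

[1] D. R. Grigore, Fortschr. Phys. **41** (1993) 569.

[2] D. R. Grigore, O. T. Popp, Math. Bohem. **123** (1998) 73.

[3] S. I. Tertychniy, arXiv:gr-qc/9312040.

[4] H. Goldschmidt, S. Sternberg, Ann. Inst. Fourier **23** (1973) 203.

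[5] J. Kijowski, Commun. Math. Phys. **30** (1973) 99.

[6] R. Bryant, P. Griffiths, D. Grossman, *Exterior Differential Systems and Euler–Lagrange Partial Differential Equations*, University of Chicago Press, 2003; arXiv:math/0207039.

[7] G. Martin, Lett. Math. Phys. **16** (1988) 133.

[8] J. Gaset, N. Román-Roy, arXiv:2107.08846.

[9] A. Guerra IV, N. Román-Roy, arXiv:2301.01255.

[10] J. Pohjanpelto, S. C. Anco, SIGMA **4** (2008) 004; arXiv:0801.1892.

[11] J. Pohjanpelto, Differential Geom. Appl. **21** (2004) 147.

[12] E. Bessel-Hagen, Math. Ann. **84** (1921) 258.

[13] D. Krupka, Czechoslovak Math. J. **27** (1977) 114.

[14] D. E. Betounes, Phys. Rev. D **29** (1984) 599.

[15] O. Krupková, D. Smetanová, Lett. Math. Phys. **58** (2001) 189; arXiv:math-ph/0111004.
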